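\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Det}{Det}

\title{The Equivariant Class Number Formula for Anderson Modules}
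\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson modules, special $L$-values, locally compact modules, relative $K$-theory}
\subjclass[2020]{11G09, 11M38; 19B28, 19F27}

\begin{document}

\begin{abstract}
We prove the equivariant form of Taelman's class number formula for every Anderson $A$-module, every coefficient ring $A$ and every finite Galois group. Already for the trivial group, this removes the admissibility hypothesis from the theorem of Angl\`es, Ngo Dac and Tavares Ribeiro. The proof passes locally compact modules through two quotients. Modulo finite modules, the compact modules attached to an Anderson module and to its Lie algebra become isomorphic. Modulo compact modules, a lattice becomes a vector module, and this turns a determinant into a regulator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a global function field with constant field $k=\mathbb{F}_q$. Fix a place $\infty$, with completion $F_\infty\supset O_\infty$, and let $A\subset F$ be the ring of functions regular away from $\infty$. Let $R$ be the integral closure of $A$ in a finite extension $L$ of $F$, and let $R\{\tau\}$ be the twisted polynomial ring with $\tau x=x^q\tau$. An \emph{Anderson $A$-module} $E$ over $R$ is a $k$-algebra map $\phi\colon A\to\Mat_d(R\{\tau\})$ whose constant term $\partial\colon A\to\Mat_d(R)$ satisfies $(\partial_a-a)^d=0$ for all $a\in A$. For an $R\{\tau\}$-module $X$, we write $E(X)$ and $\Lie_E(X)$ for $X^d$ with the $A$-actions $\phi$ and $\partial$.

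Let $\Lambda$ be a $k$-algebra which is finite or commutative, and let $M$ be an $R\{\tau\}\otimes_k\Lambda$-module which is finitely generated projective over $R\otimes_k\Lambda$. Put
\[\fA=A\otimes_k\Lambda,\qquad \fO=O_\infty\hot_k\Lambda,\qquad \fA_\infty=F_\infty\hot_k\Lambda,\qquad M_\infty=\fA_\infty\otimes_\fA M.\]
The exponential of $E$ gives the \emph{complex of units}, placed in degrees $0$ and $1$:
\[C(E,M)=\bigl[\Lie_E(M_\infty)\xrightarrow{\ \exp\ }E(M_\infty/M)\bigr].\]
Its cohomology consists of Taelman's unit module $U$ and class module $H$. Let $\delta$ denote the boundary map $K_1(\fA_\infty)\to K_0(\fA,\fA_\infty)$, as well as its composite with $K_1(\fO)\to K_1(\fA_\infty)$.

\begin{theorem}\label{thm:main}
The following hold for all $E$, $\Lambda$ and $M$ as above.
\begin{enumerate}
\item For each maximal ideal $\fp\subset R$ there is a canonical element $\Theta_\fp\in K_1(\fO)$, trivial modulo the maximal ideal of $O_\infty$, such that
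\[\delta(\Theta_\fp)=[\Lie_E(M/\fp M)]-[E(M/\fp M)].\]
\item The Euler product $\Theta=\prod_\fp\Theta_\fp$ converges in $K_1(\fO)$.
\item The complex $C(E,M)$ is perfect over $\fA$, its refined Euler characteristic with respect to the lattice $\Lie_E(M)$ is defined, and
\[\delta(\Theta)=\chi\bigl(C(E,M)\bigr)\quad\text{in }K_0(\fA,\fA_\infty).\]
\end{enumerate}
\end{theorem}

The classes $[-]$ and $\chi(-)$ are recalled in \S\ref{sec:euler}. The main case is $\Lambda=k[G]$, where $G$ is the group of a finite Galois extension $L'/L$, of any order. Then $M$ is the integral closure of $R$ in $L'$ if this is tamely ramified over $R$, and a taming module in the sense of \cite{FGHP,FMM} in general. If $A=k[t]$ or $\Lambda$ is commutative, then $\Theta_\fp$ is the familiar Euler factor (Remark \ref{rem:factors}). Corollary \ref{cor:galois} gives consequences for $U$ and $H$, among them an exact formula for the Fitting ideal of $H$ when $G$ is abelian.

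Taelman \cite{Tae} proved the formula for $A=k[t]$, $d=1$, $\Lambda=k$ and $M=R$, and raised the problem of an equivariant version \cite[Remark 10]{Tae}. Fang \cite{Fang} allowed $d>1$, and Demeslay \cite{Dem} added variables to the coefficients. For general $A$, Mornev \cite{Mor} treated Drinfeld modules with everywhere good reduction, and Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} treated the Anderson modules which they call admissible. Caruso, Gazda and Lucas \cite{CGL} recently obtained class formulas for effective Anderson motives, and mention equivariant versions as a possible application. (Effective motives which do not come from Anderson modules are not considered here.)

On the equivariant side, with $A=k[t]$, abelian groups were handled by Ferrara, Green, Higgins and Popescu \cite{FGHP} for $d=1$, and in \cite{Bea,GP} in higher dimension. The closest predecessor of Theorem \ref{thm:main} is due to de Frutos-Fern\'andez, Mac\'ias Castillo and Mart\'inez Marqu\'es \cite{FMM}. They introduced Euler products in $K_1(F_\infty[G])$ and proved the formula for arbitrary $G$ when $A=k[t]$ and $d=1$. We remove both of these restrictions, as well as the admissibility hypothesis of \cite{ANT}.

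Our method comes from the computation of the $K$-theory of locally compact modules over an order by Braunling, Henrard and van Roosmalen \cite{BHR}, which builds on work of Clausen \cite{Cla}. They obtain a canonical structure theory by discarding the finite modules, and they identify a lattice with the vector module it spans by discarding the compact ones. We use both quotients, in an explicit form that needs no localization theorem. Modulo finite modules, the two actions of $A$ on $T=(M_\infty/M)^d$ become conjugate (Theorem \ref{thm:structure}). As a result, both are quotients of a single module $Y$ by copies of the same lattice $W$. Modulo compact modules, the two embeddings of $W$ differ by an automorphism of a vector module. Its class computes both sides of the formula (\S\ref{sec:compact} and \S\ref{sec:proof}).

Two further ideas are borrowed from Taelman \cite{Tae}: the conjugation by a map tangent to the identity, and the commutator argument for the trace formula, which goes back to Anderson \cite{And00}. What lets us treat every $A$ is a replacement for the operator $(t-\partial_t)^{-1}(t-\phi_t)$. We build it from the ideal of the diagonal, using the $K$-theory of twisted polynomial rings over regular rings (\S\ref{sec:comparisons}). This happens before $\Lambda$ enters, so it does not matter that $\Lambda$ may be singular. We use neither the motive of $E$ nor a deformation variable, and the unit theorem is obtained along the way.

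\section{Euler characteristics and determinants}

Here we collect the $K$-theoretic tools. General facts about $K_0$ and $K_1$ can be found in \cite[Chapters II and III]{Wei}.

\subsection{Conventions}

Unadorned tensor products are over $k$, and modules are left modules unless stated otherwise. If $Z$ is a linearly topologized $k$-vector space, then $Z\hot X=\varprojlim\,(Z/Z')\otimes X$, where $Z'$ runs over the open subspaces. Let $O=F\cap O_\infty$, choose a uniformizer $u\in O$, and put $O_N=O/u^NO$. We have $O_\infty=k_\infty[[u]]$ with $k_\infty$ a finite field, so $F_\infty\hot X=(k_\infty\otimes X)(\!(u)\!)$.

For an ideal $J$ of a ring $B$, let $\GL(B,J)$ be the group of invertible matrices congruent to $1$ modulo $J$. Then
\[K_1(B,J)=\GL(B,J)/[\GL(B),\GL(B,J)].\]
This group commutes with filtered colimits. It equals $\ker(K_1(B)\to K_1(B/J))$ if the ring map $B\to B/J$ has a section. An automorphism of a finitely generated projective module which is the identity modulo $J$ has a class in $K_1(B,J)$: extend it by the identity to a free module and choose a basis. Any two choices give stably conjugate matrices.

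\begin{lemma}\label{lem:limit}
The map $K_1(\fO)\to\varprojlim_N K_1(O_N\otimes\Lambda)$ is bijective.
\end{lemma}

\begin{proof}
If $\Lambda$ is finite, then $\fO$ is complete with respect to its radical $J$, the rings $\fO/J^i$ are finite, and the $J$-adic and $u$-adic topologies agree. For such a ring $K_1(\fO)=\varprojlim K_1(\fO/J^i)$ by \cite[Proposition 1.5.1]{FK}. If $\Lambda$ is commutative, both sides equal $K_1(k_\infty\otimes\Lambda)\times(1+u\fO)$, because $K_1(B,J)=1+J$ for an ideal $J$ in the radical of a commutative ring $B$.
\end{proof}

A product in $K_1(\fO)$ \emph{converges} if, for each $N$, almost all factors are trivial in $K_1(O_N\otimes\Lambda)$.

\subsection{Refined Euler characteristics}\label{sec:euler}

Write $P_\infty=\fA_\infty\otimes_\fA P$. The group $K_0(\fA,\fA_\infty)$ is generated by triples $[P,f,Q]$, with $P,Q$ finitely generated projective over $\fA$ and $f\colon P_\infty\to Q_\infty$ an isomorphism. The relations say that triples are additive in short exact sequences and under composition. The map $\delta$ sends an automorphism $f$ of $P_\infty$ to $[P,f,P]$.

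\begin{definition}
Let $\fL$ be a finitely generated projective $\fA$-module, and let $C=[\fL_\infty\to C^1]$ be a complex of $\fA$-modules in degrees $0$ and $1$. A \emph{model} of $C$ is a quasi-isomorphism $\varepsilon\colon[P^0\xrightarrow{\gamma}P^1]\to C$ with $P^0,P^1$ finitely generated projective. It is \emph{regular} if $(\varepsilon^0,\gamma)\colon P^0_\infty\to\fL_\infty\oplus P^1_\infty$ is bijective. In that case the \emph{refined Euler characteristic} is
\[\chi(C)=[P^0,(\varepsilon^0,\gamma),\fL\oplus P^1].\]
For a module $X$ we put $[X]=\chi([0\to X])$ whenever this is defined.
\end{definition}

\begin{lemma}\label{lem:models}
If one model of $C$ is regular, then all are, and they give the same class. A direct sum $C\oplus C'$ has a regular model if and only if both summands do, and then $\chi(C\oplus C')=\chi(C)+\chi(C')$.
\end{lemma}

\begin{proof}
Given two models $(P,\varepsilon)$ and $(Q,\eta)$, there is a homotopy equivalence $f\colon P\to Q$ with $\eta f$ homotopic to $\varepsilon$. A homotopy changes $(\varepsilon^0,\gamma_P)$ by a unipotent triangular automorphism of its target, so we may assume $\eta f=\varepsilon$. There is then a short exact sequence of triples
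\[0\to\bigl(P^0,(\varepsilon^0,\gamma_P),\fL\oplus P^1\bigr)\to\bigl(Q^0\oplus P^1,(\eta^0,\gamma_Q)\oplus1,\fL\oplus Q^1\oplus P^1\bigr)\to(Q^1,1,Q^1)\to0.\]
Its first arrow is $(f^0,\gamma_P)$ on sources and $(x,y)\mapsto(x,f^1y,y)$ on targets. This proves the first assertion. Having a model means being perfect of Tor-amplitude in $[0,1]$, and this property passes to summands. The second assertion follows by taking a direct sum of models.
\end{proof}

\subsection{Twisted polynomial rings}

The next statement belongs to the circle of results in \cite{Wal}. We include the classical argument, since our twisting endomorphism is not surjective.

\begin{proposition}\label{prop:twisted}
Let $\Gamma$ be a commutative noetherian ring of finite global dimension, with an endomorphism $\sigma$. Let $\Gamma\{\tau\}=\bigoplus_{i\ge0}\Gamma\tau^i$ with $\tau x=\sigma(x)\tau$, and let $J=\bigoplus_{i\geq1}\Gamma\tau^i$. Then $K_1(\Gamma\{\tau\},J)=0$, and $K_0(\Gamma\{\tau\})\to K_0(\Gamma)$ is injective.
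\end{proposition}

\begin{proof}
Let $x=1+x_1\tau+\dots+x_i\tau^i$ be an invertible matrix. If $i\ge2$, it has the same class in $K_1$ as
\[\begin{pmatrix}x-x_i\tau^i&-x_i\tau^{i-1}\\ \tau&1\end{pmatrix}.\]
So we may assume $x=1-\nu\tau$ with $\nu\in\Mat_r(\Gamma)$. Since the formal inverse $\sum(\nu\tau)^j$ is a polynomial, $\nu\tau$ is nilpotent.

Let $\mathcal M$ be the abelian category of $\Gamma\{\tau\}$-modules which are finitely generated over $\Gamma$ and killed by a power of $J$. Let $\mathcal P\subset\mathcal M$ consist of the $\Gamma$-projective objects. For $P\in\mathcal P$, the rule $p\otimes b\mapsto p\otimes b-\tau p\otimes\tau b$ is an automorphism of the right module $P\otimes_\Gamma\Gamma\{\tau\}$. This defines a map $K_0(\mathcal P)\to K_1(\Gamma\{\tau\})$. It sends $\Gamma^r$, with $\tau v=\nu\sigma(v)$, to the class of $x$.

Every object of $\mathcal M$ is a quotient of some $(\Gamma\{\tau\}/J^j)^r$, and hence has a finite resolution by objects of $\mathcal P$. By the resolution theorem, $K_0(\mathcal P)=K_0(\mathcal M)$. Filtering by the powers of $J$ and resolving over $\Gamma$, we see that this group is generated by objects of $\mathcal P$ on which $\tau=0$. These have trivial image in $K_1$, so the class of $x$ is trivial.

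For $K_0$, apply this result to $\Gamma[z^{\pm1}]$ with $\sigma(z)=z$, and use Bass's natural injection $K_0(B)\to K_1(B[z^{\pm1}])$.
\end{proof}

For a commutative $k$-algebra $R'$, put $D(R')=\Mat_d(R'\{\tau\})$, and let $D_+(R')$ be the ideal of elements without constant term. We abbreviate $D=D(R)$ and $D_+=D_+(R)$. For a commutative $k$-algebra $S$, put
\[\widetilde K_1(S,R')=K_1\bigl(S\otimes D(R'),\,S\otimes D_+(R')\bigr).\]
If $S\in\{A,O,F,k_\infty\}$ and $R'\in\{R,L\}$, then $S\otimes R'$ is a localization of a smooth $k$-algebra. Proposition \ref{prop:twisted} and Morita invariance then give
\begin{equation}\label{eq:vanishing}
\widetilde K_1(S,R')=0,\qquad K_0(S\otimes D)\hookrightarrow K_0(S\otimes D/D_+).
\end{equation}

\begin{lemma}\label{lem:anderson}
Every element of $\widetilde K_1(O_N,R)$ vanishes in $\widetilde K_1(O_N,R[1/f])$ for some nonzero $f\in R$.
\end{lemma}

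\begin{proof}
Passing to the colimit over $f$, it suffices to show that $\widetilde K_1(O_N,L)=0$. Represent a class by a matrix $x$. Its reduction modulo $u$ has trivial class by \eqref{eq:vanishing}. Since $k_\infty\subset O_N$, we may therefore assume $x\equiv1\bmod u$.

Suppose that $x\equiv1+u^jy\bmod u^{j+1}$ with $j\geq1$. Write $y=\sum_{i\ge1}y_i\tau^i$, where the $y_i$ are matrices over $k_\infty\otimes L$. Choose $\theta\in L$ transcendental over $k$, and put $w=\sum_i(\theta^{1-q^i}-1)^{-1}y_i\tau^i$. Then $\theta w\theta^{-1}-w=y$. Hence the commutator of $\theta$ and $1+u^jw$ is congruent to $x$ modulo $u^{j+1}$. Dividing $x$ by it increases $j$ and preserves the class. We repeat this until $j=N$.
\end{proof}

\subsection{Determinants on filtered modules}

\begin{definition}
A \emph{filtered module} over a ring $\Sigma$ is a module $T$ with submodules $T_1\supseteq T_2\supseteq\cdots$ such that each $T/T_m$ is finitely generated projective. An endomorphism $b$ of $T$ is
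\begin{enumerate}
\item \emph{bounded} if, for some $c$, we have $bT_{m+c}\subseteq T_m$ for all large $m$;
\item \emph{contracting} if, for every $c$, we have $bT_m\subseteq T_{m+c}$ for all large $m$;
\item \emph{finitary} if $bT_m=0$ for some $m$.
\end{enumerate}
The bounded endomorphisms form a ring $\BB$. The contracting and the finitary ones form two-sided ideals $\NN\supseteq\FF$.
\end{definition}

If $T$ is a compact module over a finite ring and the $T_m$ form a neighborhood basis of $0$, then $\FF$ consists of the continuous endomorphisms with finite image. Thus passing to $\BB/\FF$ amounts to working modulo finite modules.

\begin{lemma}\label{lem:det}
For $x\in\GL_r(\BB,\NN)$ and large $m$, the matrix $x$ induces an automorphism of $(T/T_m)^r$, whose class in $K_1(\Sigma)$ does not depend on $m$. This defines a homomorphism
\[\Det(-\mid T)\colon K_1(\BB,\NN)\to K_1(\Sigma).\]
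\end{lemma}

\begin{proof}
For large $m$, both $x$ and $x^{-1}$ preserve $T_m^r$ and act trivially on the finitely generated projective module $(T_m/T_{m+1})^r$. So the class is independent of $m$ and multiplicative in $x$. It remains to check invariance under conjugation by $b\in\GL_r(\BB)$. For a suitable $c$ and all large $m$,
\[T_{m+c}^r\subseteq b^{-1}T_m^r\subseteq T_{m-c}^r\qquad\text{and}\qquad(x^{\pm1}-1)T_{m-c}^r\subseteq T_{m+c}^r.\]
Hence $b$ induces a surjection $(T/T_{m+c})^r\to(T/T_m)^r$ which intertwines $x$ and $bxb^{-1}$. Its kernel is finitely generated projective, and $x$ acts trivially on it.
\end{proof}

Now let $T$ be filtered over $\Lambda$, and let $S$ be a commutative $k$-algebra. The action of $S\otimes\BB$ on the filtered module $S\otimes T$ gives a map
\[\Det_S\colon K_1(S\otimes\BB,S\otimes\NN)\to K_1(S\otimes\Lambda),\]
which is natural in $S$. Let $x$ be an automorphism of a finitely generated projective $O_\infty\hot\BB$-module whose reduction to each $O_N\otimes\BB/\NN$ is the identity. By Lemma \ref{lem:limit}, the classes $\Det_{O_N}(x)$ define an element $\widehat{\Det}(x\mid T)\in K_1(\fO)$.

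\begin{lemma}\label{lem:lift}
Every $\bar y\in\GL_r(S\otimes\BB/\FF,\,S\otimes\NN/\FF)$ lifts to some $y\in\GL_r(S\otimes\BB,S\otimes\NN)$ with $\Det_S(y)=1$.
\end{lemma}

\begin{proof}
Lift $\bar y$ and $\bar y^{-1}$ to $1+\nu$ and $1+\nu'$. The matrices $\nu,\nu'$ involve finitely many elements of $\NN$. Choose $m$ such that all of them map $T_j$ into $T_{j+1}$ for $j\geq m$. Increase $m$ so that the finitely many elements of $\FF$ involved in $\nu+\nu'+\nu\nu'$ and $\nu+\nu'+\nu'\nu$ kill $T_m$.

As $T/T_m$ is projective, there is a projector $e$ of $T$ with image $T_m$. We have $1-e\in\FF$, $e\nu e=\nu e$ and $e\nu'e=\nu'e$. Hence $y=1+\nu e$ lifts $\bar y$ and has inverse $1+\nu'e$. It acts trivially on $S\otimes(T/T_m)^r$ and on $S\otimes(T_j/T_{j+1})^r$ for $j\ge m$, so $\Det_S(y)=1$.
\end{proof}

\section{Structure theory of Anderson modules}

We compare the actions $\phi$ and $\partial$ in two ways: first algebraically, over $D$, and then analytically, through the exponential. Fix a nonconstant $t\in A$ such that $\partial_t$ is the scalar matrix $t$. The $q^d$-th power of any nonconstant element will do.

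\subsection{The ideal of the diagonal}\label{sec:comparisons}

For $S\in\{A,O,F\}$, let $I_S$ be the kernel of the multiplication map $S\otimes A\to F$. It is a prime of height one in a regular domain, and hence an invertible ideal. Both $I_A$ and $I_O$ localize to $I_F$. Given a $k$-algebra map $\psi\colon A\to B$, we extend scalars and obtain a map
\[\iota_\psi\colon P_S(\psi):=I_S\otimes_{A,\psi}B\longrightarrow S\otimes B\]
of finitely generated projective right $S\otimes B$-modules. Here $A$ acts on $I_S$ through the second factor.

\begin{lemma}\label{lem:diagonal}
The map $\iota_\psi$ becomes bijective over $F_\infty\hot B$, and for $S=O$ already over $O_\infty\hot B$. For every $B\otimes\Lambda$-module $X$ there is an exact sequence of $\fA$-modules
\[0\to P_A(\psi)\otimes_BX\xrightarrow{\ \iota_\psi\ }A\otimes X\to X_\psi\to0,\]
where $X_\psi$ is $X$ with the action $\psi$, and the surjection is $a\otimes x\mapsto\psi_ax$.
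\end{lemma}

\begin{proof}
The ideal $I_O$ contains $1-t^{-1}\otimes t$, which is a unit of $O_\infty\hot A$. This gives the first claim. The sequence $0\to I_A\to A\otimes A\to A\to0$ splits over the second factor, so it stays exact after tensoring with $X_\psi$.
\end{proof}

\begin{definition}
Suppose that $\psi_0,\psi_1\colon A\to B$ agree modulo an ideal $J$. Then $P_S(\psi_0)$ and $P_S(\psi_1)$ have the same reduction modulo $J$. A \emph{$J$-comparison of $\psi_0$ with $\psi_1$ over $S$} is an isomorphism
\[\alpha\colon P_S(\psi_0)\oplus Q\to P_S(\psi_1)\oplus Q,\]
with $Q$ finitely generated projective over $S\otimes B$, which is the identity modulo $J$. We put
\[\xi(\alpha)=(\iota_{\psi_0}\oplus1)^{-1}\circ(\iota_{\psi_1}\oplus1)\circ\alpha.\]
This is an automorphism of the source of $\alpha$ after extending scalars to $F_\infty\hot B$. If $S=O$, it is defined over $O_\infty\hot B$, and it reduces to the identity over each $O_N\otimes B/J$.
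\end{definition}

We freely enlarge $Q$, extending $\alpha$ by the identity; this changes none of the classes considered below. In this way the source of $\alpha$ can be made free, and two comparisons over $S$ can be given the same $Q$. A comparison over $A$ or $O$ induces one over $F$. If $y$ is an automorphism of the source which is the identity modulo $J$, then $\xi(\alpha y)=\xi(\alpha)y$.

\begin{proposition}\label{prop:comparison}
For each $S\in\{A,O,F\}$ there is a $D_+$-comparison $\alpha_S$ of $\partial$ with $\phi$ over $S$. If $\alpha,\alpha'$ are two of them, then $\alpha^{-1}\alpha'$ has trivial class in $\widetilde K_1(S,R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:vanishing}, the modules $P_S(\partial)$ and $P_S(\phi)$ have the same class in $K_0(S\otimes D)$. So there is an isomorphism $\alpha\colon P_S(\partial)\oplus Q\to P_S(\phi)\oplus Q$ with $Q$ free. Its source is extended from $S\otimes\Mat_d(R)=S\otimes D/D_+$. The reduction $\bar\alpha$ therefore extends to an automorphism of the source, and we take $\alpha_S=\alpha\bar\alpha^{-1}$. The last assertion is again \eqref{eq:vanishing}.
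\end{proof}

We fix such comparisons $\alpha_A$ and $\alpha_O$ for the rest of the paper.

\subsection{The exponential modulo finite modules}\label{sec:exp}

Put $\fL=\Lie_E(M)$ and $V=\Lie_E(M_\infty)$. The module $\Lie_E(R)$ is finite and torsion-free over $k[t]$, and hence projective over $A$. It follows that $\fL$ is finitely generated projective over $\fA$. Since $\fA_\infty=\Lambda(\!(t^{-1})\!)\otimes_{\Lambda[t]}\fA$ and $\partial_t=t$, we have $\fL_\infty=V$.

Choose $M'$ such that $M\oplus M'$ is free over $R\otimes\Lambda$, and let $\tau$ act on $M'$ by zero. The maps $\tau$ and $\exp$ on $V$ described below respect this decomposition. For the rest of this subsection we therefore assume that $M$ is free, and write $M^d=R\otimes\Lambda^n$.

Let $L_\infty=F_\infty\otimes_FL$. This is a finite product of local fields; let $\OO$ be the product of their valuation rings. Then $V=L_\infty\hot\Lambda^n$, and the $V_m=t^{-m}\OO\hot\Lambda^n$ form a neighborhood basis of $0$. The map $\tau$ extends continuously to $V$. There is a $c\ge0$ with $\tau V_m\subseteq V_{qm-c}$ for all $m$, whence $\tau^iV_m\subseteq V_{q^i(m-c)}$.

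We recall the exponential \cite[\S2.1]{And86}. Write $\phi_t=t+\sum_{j\ge1}a_j\tau^j$. The recursion
\[e_0=1,\qquad(t^{q^i}-t)e_i=\sum_{1\le j\le i}a_je_{i-j}^{(j)},\]
where $(j)$ raises all entries to the power $q^j$, defines a series $\exp=\sum e_i\tau^i$ over $L$ with $\exp\circ\,t=\phi_t\circ\exp$. The series $\exp^{-1}\phi_a\exp$ commutes with $t$, so it equals its constant term $\partial_a$. Let $w_i$ be the supremum of the integers $w$ with $e_i\in t^{-w}\Mat_d(\OO)$. The recursion gives
\[q^{-i}w_i\ge1-c'q^{-i}+\min_{j}q^{-(i-j)}w_{i-j}\]
for a constant $c'$, where $j\geq 1$ runs over a bounded range. Hence $q^{-i}w_i\to\infty$. So $\exp$ converges on $V$ to an $\fA$-linear map $V\to E(M_\infty)$, and there is a constant $c''$ such that
\begin{equation}\label{eq:exp}
(\exp-1)V_m\subseteq V_{q(m-c'')}\qquad\text{for }m>c''.
\end{equation}

Put $T=(M_\infty/M)^d=(L_\infty/R)\hot\Lambda^n$, and let $\pi\colon V\to T$ be the projection. For $m\geq1$ we have $R\cap t^{-m}\OO=0$, and $L_\infty/(R+t^{-m}\OO)$ is finite. Hence $\pi$ is injective on $V_m$, and the $T_m=\pi(V_m)$ make $T$ a filtered $\Lambda$-module. It is compact when $\Lambda$ is finite. The ring $D$ acts on $T$ through $\BB$, and $D_+$ acts through $\NN$.

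\begin{theorem}\label{thm:structure}
There is a $g\in\GL_1(\BB,\NN)$ with $\Det(g\mid T)=1$ such that $g\pi=\pi\exp$ near $0\in V$. The actions $\psi=g^{-1}\phi g$ and $\partial$ of $A$ on $T$ agree modulo $\FF$.
\end{theorem}

\begin{proof}
By \eqref{eq:exp}, there is an $m\ge1$ with $(\exp-1)V_j\subseteq V_{j+1}$ for all $j\geq m$. The geometric series shows that $\exp$ is bijective on each such $V_j$. Choose a decomposition $T=T_m\oplus T'$ of $\Lambda$-modules. Let $g$ be $\exp$ on $T_m\cong V_m$ and the identity on $T'$. Then $g$ and $g^{-1}$ are bounded, and $g-1$ is contracting by \eqref{eq:exp}. As $g$ acts trivially on $T/T_m$ and on $T_j/T_{j+1}$ for $j\geq m$, its determinant is $1$. Finally, for fixed $a\in A$ and $v$ near $0$, we have
\[\phi_ag\pi v=\pi\phi_a\exp v=\pi\exp\partial_av=g\partial_a\pi v.\]
Thus $\psi_a-\partial_a\in\FF$.
\end{proof}

\section{The class number formula}

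We now define the Euler factors, express their product as a determinant on $T$, and evaluate this determinant by means of Theorem \ref{thm:structure}.

\subsection{The Euler factors}

Let $\fp\subset R$ be a maximal ideal. The module $X_\fp=(M/\fp M)^d$ is finitely generated projective over $\Lambda$ and carries an action of $D$. We give it the zero filtration and define
\[\Theta_\fp=\widehat{\Det}\bigl(\xi(\alpha_O)\mid X_\fp\bigr)^{-1}\in K_1(\fO).\]
Thus $\Theta_\fp^{-1}$ is the class of the automorphism obtained from $\xi(\alpha_O)$ by tensoring with $O_\infty\hot X_\fp$. By Proposition \ref{prop:comparison}, it does not depend on the choice of $\alpha_O$.

\begin{proposition}\label{prop:factors}
The element $\Theta_\fp$ is trivial modulo $u$, and
\[\delta(\Theta_\fp)=[\Lie_E(M/\fp M)]-[E(M/\fp M)].\]
\end{proposition}

\begin{proof}
The first claim holds because $\widetilde K_1(k_\infty,R)=0$. By Proposition \ref{prop:comparison} for $S=F$, the image of $\Theta_\fp^{-1}$ in $K_1(\fA_\infty)$ may be computed from $\xi(\alpha_A)$. Tensor $\alpha_A$, $\iota_\phi\oplus1$ and $\iota_\partial\oplus1$ over $D$ with $X_\fp$. We obtain three maps of finitely generated projective $\fA$-modules. The first is an isomorphism, so its triple is zero. By Lemma \ref{lem:diagonal}, the triples of the other two are $[E(M/\fp M)]$ and $[\Lie_E(M/\fp M)]$. Additivity under composition gives the formula.
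\end{proof}

\begin{remark}\label{rem:factors}
Suppose that $A=k[a]$ is a polynomial ring. Then $I_O$ is free on $1-a^{-1}\otimes a$, and we may take $\xi(\alpha_O)=(1-a^{-1}\otimes\partial_a)^{-1}(1-a^{-1}\otimes\phi_a)$. So $\Theta_\fp$ is the quotient of the characteristic classes of $\Lie_E(M/\fp M)$ and $E(M/\fp M)$, as in \cite{FMM}.

Suppose instead that $\Lambda$ is commutative. A triple $[P,f,Q]$ determines the invertible $\fA$-submodule $\mathfrak a\subset\fA_\infty$ with $(\det f)(\det P)=\mathfrak a\cdot\det Q$, and this assignment is a homomorphism. Proposition \ref{prop:factors} then says that $\Theta_\fp\in1+u\fO$ and
\[\Fitt_\fA\Lie_E(M/\fp M)=\Theta_\fp\cdot\Fitt_\fA E(M/\fp M).\]
These two properties determine $\Theta_\fp$, because $\fA\cap u\fO=0$.
\end{remark}

\subsection{The trace formula}

In this subsection and the next, $M$ is free and $T$ is as in \S\ref{sec:exp}.

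\begin{proposition}\label{prop:trace}
The product $\prod_\fp\Theta_\fp$ converges to $\widehat{\Det}(\xi(\alpha_O)\mid T)$.
\end{proposition}

\begin{proof}
Fix $N$, and let $x\in\widetilde K_1(O_N,R)$ be the class of $\xi(\alpha_O)$. Choose $f$ for $x$ as in Lemma \ref{lem:anderson}. If $f\notin\fp$, then $X_\fp$ is a $D(R[1/f])$-module, so $\Det_{O_N}(x\mid X_\fp)=1$. This proves convergence.

Let $R_\fp\subset L_\fp$ denote the completions at $\fp$, and put
\[Z'=\prod_{\fp\mid f}R_\fp,\qquad Z=(L_\infty\times Z')/R=\Bigl(L_\infty\times\prod_{\fp\mid f}L_\fp\Bigr)\Big/R[1/f].\]
The last equality holds because $R[1/f]/R=\prod_{\fp\mid f}L_\fp/R_\fp$. We have an exact sequence of compact $R\{\tau\}$-modules $0\to Z'\to Z\to L_\infty/R\to0$. Filter $Z'$ by $\prod\fp^mR_\fp$, and $Z$ by $t^{-m}\OO\times\prod\fp^mR_\fp$. The sequence is then exact on each step of the filtrations. Tensoring over $R$ with $M^d$ and completing, we get an exact sequence of $D\otimes\Lambda$-modules
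\[0\to Z'\hot\Lambda^n\to Z\hot\Lambda^n\to T\to0.\]
On the quotients by the $m$-th steps, it induces a short exact sequence of free $\Lambda$-modules of finite rank. Hence $\Det_{O_N}(x\mid-)$ is multiplicative in this sequence.

The ring $D(R[1/f])$ acts on the middle term by bounded operators, and $D_+(R[1/f])$ acts by contracting ones. So the middle determinant is $1$, by the choice of $f$. On the left term, $D_+$ maps the $m$-th step into the $(m+1)$-st for all $m\geq1$. So the left determinant is $\prod_{\fp\mid f}\Det_{O_N}(x\mid X_\fp)$. It follows that
\[\Det_{O_N}(x\mid T)=\prod_\fp\Det_{O_N}(x\mid X_\fp)^{-1}.\]
We conclude by Lemma \ref{lem:limit}.
\end{proof}

\subsection{Two lattices modulo compact modules}\label{sec:compact}

Let $g$ and $\psi$ be as in Theorem \ref{thm:structure}. Let $\kappa$ be an $\FF$-comparison of $\partial$ with $\psi$ over $S\in\{A,O,F\}$. Enlarge $Q$ and identify the source of $\kappa$ with $(S\otimes\BB)^r$. The two maps
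\[\iota_0=\iota_\partial\oplus1,\qquad\iota_1=(\iota_\psi\oplus1)\kappa\]
agree modulo $\FF$. After tensoring over $\BB$ with $T$, they therefore agree on $S\otimes T_m^r$ for large $m$. Likewise, the automorphism $\xi(\kappa)=\iota_0^{-1}\iota_1$ of $F_\infty\hot T^r$ is the identity on $F_\infty\hot T_m^r$. Lemma \ref{lem:det}, for the filtered $\fA_\infty$-module $F_\infty\hot T$, yields a class
\[\Delta(\kappa)=\bigl[F_\infty\hot(T/T_m)^r,\ \xi(\kappa)\bigr]\in K_1(\fA_\infty).\]
Since $F\otimes\BB$ acts on $F_\infty\hot T$ by bounded operators, the same lemma shows that $\Delta(\kappa)$ is independent of the enlargement of $Q$ and of the basis. In particular, it depends only on the comparison over $F$ induced by $\kappa$.

\begin{lemma}\label{lem:Delta}
If $S=O$, then $\Delta(\kappa)$ is the image of $\widehat{\Det}(\xi(\kappa)\mid T)$. If $S=F$ and $z$ is an automorphism of the source of $\kappa$ which is the identity modulo $\FF$, then $\Delta(\kappa z)=\Delta(\kappa)\Det_F(z)$ in $K_1(\fA_\infty)$.
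\end{lemma}

\begin{proof}
For $S=O$, a single $m$ computes $\Det_{O_N}(\xi(\kappa))$ for all $N$. Hence $\widehat{\Det}(\xi(\kappa)\mid T)$ is the class of $\xi(\kappa)$ on $O_\infty\hot(T/T_m)^r$. The second claim follows from $\xi(\kappa z)=\xi(\kappa)z$.
\end{proof}

\begin{proposition}\label{prop:volume}
Let $\kappa$ be an $\FF$-comparison of $\partial$ with $\psi$ over $A$. Then $C(E,M)$ has a regular model, and $\chi(C(E,M))=\delta(\Delta(\kappa))$.
\end{proposition}

\begin{proof}
The map $\pi_1=g^{-1}\pi\exp\colon V\to T_\psi$ is $\fA$-linear and agrees with $\pi$ near $0$. Through $g^{-1}$ we identify $C(E,M)$ with $[V\xrightarrow{\pi_1}T_\psi]$.

\smallskip
\emph{Step 1: a common cover of $T_\partial$ and $T_\psi$.} Put $Z=(A\otimes T)\oplus(Q\otimes_\BB T)$. By Lemma \ref{lem:diagonal}, the maps $\iota_0,\iota_1\colon A\otimes T^r\to Z$ are injective, with cokernels $T_\partial$ and $T_\psi$. Fix $m$ as above, so that they agree on $A\otimes T_m^r$, and put
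\[W=A\otimes(T/T_m)^r,\qquad Y=Z/\iota_0(A\otimes T_m^r).\]
Then $W$ is finitely generated projective over $\fA$, and $\iota_0,\iota_1$ induce exact sequences of $\fA$-modules
\[0\to W\xrightarrow{j_0}Y\xrightarrow{p_0}T_\partial\to0,\qquad 0\to W\xrightarrow{j_1}Y\xrightarrow{p_1}T_\psi\to0.\]
Let $s\colon T\to Y$ send $x$ to the class of $(1\otimes x,0)$. This map is $\Lambda$-linear, and $p_0s=p_1s=1$.

\smallskip
\emph{Step 2: lifting $\pi$ and $\pi_1$.} For $a\in A$, the element $(a\otimes1-1\otimes a)\otimes1$ of $P_A(\partial)$ defines a vector $b\in(A\otimes\BB)^r$. For $x\in T$, the difference $as(x)-s(\partial_ax)$ is the class of $\iota_0(bx)$. If $x$ is near $0$, then $bx\in A\otimes T_m^r$ and this class vanishes. Thus $h=s\pi$ satisfies $h(av)=ah(v)$ on a neighborhood of $0\in V$ which depends on $a$.

It follows that, for each $v\in V$, the sequence $t^ih(t^{-i}v)$ is eventually constant. Call its final value $\tilde\pi(v)$. The map $\tilde\pi\colon V\to Y$ is $\fA$-linear, and it agrees with $h$ on $V_j$ for large $j$. An $A$-linear map on $V$ is determined by its values near $0$, since $V=\bigcup_it^iV_j$. Therefore
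\[p_0\tilde\pi=\pi\qquad\text{and}\qquad p_1\tilde\pi=\pi_1.\]

\smallskip
\emph{Step 3: a model.} The map $\pi$ is surjective with kernel $\fL$. So $\tilde\pi|_\fL=j_0\lambda$ for a unique $\lambda\colon\fL\to W$, and the sequence
\[0\to\fL\xrightarrow{(1,\lambda)}V\oplus W\xrightarrow{\tilde\pi-j_0}Y\to0\]
is exact. As $W$ is projective, we can write $j_1=\tilde\pi\eta+j_0\mu$ with $\eta\colon W\to V$ and $\mu\colon W\to W$. Since $j_1$ is injective with cokernel $T_\psi$, we obtain an exact sequence
\[0\to\fL\oplus W\xrightarrow{\ \Phi\ }V\oplus W\xrightarrow{\pi_1-p_1j_0}T_\psi\to0,\qquad\Phi=\begin{pmatrix}1&-\eta\\ \lambda&\mu\end{pmatrix}.\]
This says that $P^0=\fL\oplus W$ and $P^1=W$, with $(\varepsilon^0,\gamma)=\Phi$ and $\varepsilon^1=p_1j_0$, form a model of $C(E,M)$. Extend $\lambda,\eta,\mu$ linearly over $\fA_\infty$. Elementary operations transform $\Phi$ into $1\oplus(\mu+\lambda\eta)$. It remains to show that $\mu+\lambda\eta$ is the automorphism of $W_\infty$ induced by $\xi(\kappa)$.

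\smallskip
\emph{Step 4: from $Y$ to the vector module $W_\infty$.} The map $\iota_0$ is invertible over $F_\infty\hot\BB$. Its inverse gives an $\fA$-linear map
\[Z\to F_\infty\hot T^r\to F_\infty\hot(T/T_m)^r=W_\infty,\]
which factors through a map $\rho\colon Y\to W_\infty$. By construction, $\rho j_0$ is the inclusion $W\subset W_\infty$, and $\rho j_1$ is the restriction of $\xi(\kappa)$ to $W$.

The map $\rho s$ is induced by the vector $\iota_0^{-1}(1,0)$. This vector is a Laurent series $\sum_ib_iu^i$ with $b_i\in(k_\infty\otimes\BB)^r$. Given $N$, we have $b_ix\in k_\infty\otimes T_m^r$ for all $i<N$ once $x$ is near $0$. Hence $\rho s$ is continuous, and so is $\rho\tilde\pi\colon V\to W_\infty$. Being continuous and $\fA$-linear, $\rho\tilde\pi$ is $\fA_\infty$-linear. It equals $\rho j_0\lambda=\lambda$ on $\fL$, and hence on $V$. We conclude that
\[\xi(\kappa)|_W=\rho j_1=\rho\tilde\pi\eta+\rho j_0\mu=\lambda\eta+\mu.\qedhere\]
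\end{proof}

\begin{remark}
For finite $\Lambda$, the maps $j_0$ and $j_1$ have compact cokernels. The map $\rho$ realizes the resulting identification of $Y$ with $W_\infty$ modulo compact modules. It plays the role of the isomorphism between an order and its real span in \cite[\S4]{BHR}.
\end{remark}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of the main theorem}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:factors}. If $\tau$ acts by zero on $M'$, then all Euler factors of $M'$ are trivial, and $C(E,M')$ has the regular model $[\Lie_E(M')\to0]$, with $\chi=0$. By Lemma \ref{lem:models}, we may thus assume that $M$ is free. Part (2) is then Proposition \ref{prop:trace}.

For part (3), extend $\alpha_A$ and $\alpha_O$ along $D\to\BB$. They become $\NN$-comparisons of $\partial$ with $\phi$. Left multiplication by $g^{-1}$ on $\BB$ induces an isomorphism $g^{-1}\colon P_S(\phi)\to P_S(\psi)$ with $\iota_\psi g^{-1}=g^{-1}\iota_\phi$. For $S\in\{A,O\}$, the composite $\beta_S=(g^{-1}\oplus1)\alpha_S$ is therefore an $\NN$-comparison of $\partial$ with $\psi$. We may assume that its source is free.

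Modulo $\FF$, the source and the target of $\beta_S$ coincide, by Theorem \ref{thm:structure}. So $\beta_S$ reduces to an automorphism which is the identity modulo $\NN/\FF$. Lift this automorphism to $y_S$ as in Lemma \ref{lem:lift}. Then $\kappa_S=\beta_Sy_S^{-1}$ is an $\FF$-comparison of $\partial$ with $\psi$, and $\Det_S(y_S)=1$.

Over $O_\infty\hot\BB$ we have
\[\xi(\kappa_O)=(\iota_\partial^{-1}g^{-1}\iota_\partial\oplus1)\cdot\xi(\alpha_O)\cdot y_O^{-1}.\]
The outer factors have trivial determinant over each $O_N$. Proposition \ref{prop:trace} thus gives $\widehat{\Det}(\xi(\kappa_O)\mid T)=\Theta$. By Lemma \ref{lem:Delta}, the image of $\Theta$ in $K_1(\fA_\infty)$ is $\Delta(\kappa_O)$.

Now pass to $F$, and give $\kappa_A$ and $\kappa_O$ the same $Q$. The automorphism
\[z=\kappa_A^{-1}\kappa_O=y_A\cdot(\alpha_A^{-1}\alpha_O)\cdot y_O^{-1}\]
is the identity modulo $\FF$. Its middle factor has trivial class by Proposition \ref{prop:comparison}, so $\Det_F(z)=1$. Lemma \ref{lem:Delta} gives $\Delta(\kappa_O)=\Delta(\kappa_A)$. Finally, Proposition \ref{prop:volume} shows that $C(E,M)$ has a regular model and that
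\[\chi(C(E,M))=\delta(\Delta(\kappa_A))=\delta(\Theta).\qedhere\]
\end{proof}

We end with the Galois case. The shape of the second formula below is modeled on the description of Fitting ideals through Rubin--Stark elements in \cite{BKS}.

\begin{corollary}\label{cor:galois}
Let $L'/L$ be a finite Galois extension with group $G$, and let $\Lambda=k[G]$. Let $M\subset L'$ be a finitely generated projective $R[G]$-submodule which spans $L'$ and is stable under $x\mapsto x^q$. Put $\ell=d\,[L:F]$.
\begin{enumerate}
\item The module $H$ is finite, $U$ is an $A$-lattice in $V$, and $C(E,M)$ has the same class as $\Lie_E(M)$ in $K_0(A[G])$.
\item If $G$ is abelian, then $\Fitt_{A[G]}(H)$ is generated by the elements
\[\Theta\cdot\det\bigl(f_i(x_j)\bigr)_{1\le i,j\le\ell},\qquad f_i\in\Hom_{A[G]}(U,A[G]),\quad x_j\in\Lie_E(M),\]
where each $f_i$ is extended $F_\infty$-linearly to $V$.
\item For $G=1$ and $M=R$, every Anderson $A$-module satisfies
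\[\Theta\cdot\textstyle\bigwedge^\ell_A\Lie_E(R)=\Fitt_A(H)\cdot\bigwedge^\ell_AU\qquad\text{in }\bigwedge^\ell_{F_\infty}V.\]
\end{enumerate}
\end{corollary}

\begin{proof}
Take a regular model $[P^0\xrightarrow{\gamma}P^1]$. Since $F_\infty$ is flat over $A$, regularity means that $F_\infty\otimes_AH=0$ and $F_\infty\otimes_AU=V$. The map $[P,f,Q]\mapsto[P]-[Q]$ to $K_0(A[G])$ kills the image of $\delta$. This proves (1).

Let $G$ be abelian. By the normal basis theorem, $V$ is free of rank $\ell$ over $F_\infty[G]$. As in Remark \ref{rem:factors}, Theorem \ref{thm:main} says that $\det(\varepsilon^0,\gamma)$ maps $\det P^0$ onto $\Theta\cdot\det\fL\otimes\det P^1$. For $f\colon P^0\to A[G]^\ell$, the image of $\det(f,\gamma)\colon\det P^0\to\det P^1$ has the form $\mathfrak a_f\cdot\det P^1$ for an ideal $\mathfrak a_f$. Laplace expansion in local bases gives $\sum_f\mathfrak a_f=\Fitt_{A[G]}(H)$.

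The map $(f,\gamma)\circ(\varepsilon^0,\gamma)^{-1}$ is block triangular. Its diagonal blocks are the linear extension $f_V$ of $f|_U$ and the identity. Hence $\mathfrak a_f=\Theta\cdot(\det f_V)(\det\fL)$. Every map $U\to A[G]^\ell$ extends to $P^0$, because $P^0/U$ is $A$-projective and $\Hom_{A[G]}(-,A[G])\cong\Hom_A(-,A)$. This proves (2). For $G=1$ the module $U$ is projective over $A$, and (2) becomes (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{And86}
G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{And00}
G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{ANT}
B.~Angl\`es, T.~Ngo Dac, and F.~Tavares Ribeiro, \emph{A class formula for admissible Anderson modules}, Invent. Math. \textbf{229} (2022), 563--606.

\bibitem{Bea}
T.~Beaumont, \emph{On equivariant class formulas for Anderson modules}, Res. Number Theory \textbf{9} (2023).

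\bibitem{BHR}
O.~Braunling, R.~Henrard, and A.-C. van Roosmalen, \emph{$K$-theory of locally compact modules over orders}, arXiv preprint (2020).

\bibitem{BKS}
D.~Burns, M.~Kurihara, and T.~Sano, \emph{On zeta elements for $\mathbb{G}_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem{CGL}
X.~Caruso, Q.~Gazda, and A.~Lucas, \emph{Class formulas for effective Anderson motives}, arXiv:2609.17321 (2026).

\bibitem{Cla}
D.~Clausen, \emph{A K-theoretic approach to Artin maps}, arXiv:1703.07842 (2017).

\bibitem{Dem}
F.~Demeslay, \emph{A class formula for $L$-series in positive characteristic}, Ann. Inst. Fourier \textbf{72} (2022).

\bibitem{Fang}
J.~Fang, \emph{Special $L$-values of abelian $t$-modules}, J. Number Theory \textbf{147} (2015), 300--325.

\bibitem{FGHP}
J.~Ferrara, N.~Green, Z.~Higgins, and C.~D. Popescu, \emph{An equivariant Tamagawa number formula for Drinfeld modules and applications}, Algebra Number Theory \textbf{16} (2022).

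\bibitem{FMM}
M.~I. de Frutos-Fern\'andez, D.~Mac\'ias Castillo, and D.~Mart\'inez Marqu\'es, \emph{The refined class number formula for Drinfeld modules}, arXiv:2309.17256 (2023).

\bibitem{FK}
T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proceedings of the St. Petersburg Mathematical Society XII, Amer. Math. Soc. Transl. Ser. 2, vol.~219, 2006, pp.~1--85.

\bibitem{GP}
N.~Green and C.~D. Popescu, \emph{An equivariant Tamagawa number formula for $t$-modules and applications}, arXiv preprint (2022).

\bibitem{Mor}
M.~Mornev, \emph{Shtuka cohomology and special values of Goss $L$-functions}, Ph.D. thesis, 2018.

\bibitem{Tae}
L.~Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. (2) \textbf{175} (2012), 369--391.

\bibitem{Wal}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

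\bibitem{Wei}
C.~A. Weibel, \emph{The $K$-book: an introduction to algebraic $K$-theory}, Graduate Studies in Mathematics, vol.~145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
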